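\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title{Stochastic relations and Markovian couplings\\ of general Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that two Markov processes with càdlàg paths on Polish spaces stochastically preserve a closed relation if and only if they have a Markovian coupling that never leaves it. For any closed relation, Leskelä's subrelation algorithm is shown to converge to the largest preserved subrelation. Convergence was previously known for continuous probability kernels and continuous rate kernels. Here no continuity of the kernels, no generator, and no strong Markov property are assumed. Counterexamples show that neither the closedness of the relation nor the regularity of the paths can be dropped. The results are applied to jump processes, Feller processes, and diffusions.
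\end{abstract}

\section{Introduction}

Two Markov processes are most easily compared by running them together. Let $X_1$ and $X_2$ have transition kernels $P^1_t$ and $P^2_t$, and let $R$ be a closed relation between their state spaces, for instance an order. Following Leskelä~\cite{L}, write $(\mu_1,\mu_2)\in R_\st$ when some coupling of $\mu_1$ and $\mu_2$ is concentrated on $R$, and say that the processes \emph{stochastically preserve} $R$ if
\begin{equation}\label{eq:preserve}
 (x_1,x_2)\in R \implies \big(P^1_t(x_1,\cdot),P^2_t(x_2,\cdot)\big)\in R_\st \quad\text{for all } t\ge0 .
\end{equation}
For ergodic processes, the preservation of any nonempty subrelation of $R$ suffices to relate the stationary distributions. The usual way to prove \eqref{eq:preserve} is to construct a Markovian coupling $\hat X$ such that
\begin{equation}\label{eq:invariant}
 \hat X(0)\in R \implies \hat X(t)\in R \ \text{ for all } t\ge 0, \text{ almost surely}.
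\end{equation}
Two questions arise. Does such a coupling exist whenever \eqref{eq:preserve} holds? And when \eqref{eq:preserve} fails, how does one find the largest part of $R$ that is preserved?

For orders, Kamae, Krengel, and O'Brien~\cite{KKO} construct ordered couplings of paths, which in continuous time are not shown to be Markov. The first question has been answered for countable chains by López, Martínez, and Sanz~\cite{LMS,LS}, and for jump processes by Zhang~\cite{Zhang} (orders) and Leskelä~\cite[Theorem 4.10]{L} (closed relations). Bérard and Frénais~\cite{BF} treat monotone Feller processes on the real line. The second question is the subject of the main theorem of~\cite{L}: an iteration, the subrelation algorithm, yields the maximal closed preserved subrelation for \emph{continuous} probability kernels, and likewise for jump processes with continuous rate kernels \cite[Theorems 3.8 and 4.14]{L}. Its computational side is developed in~\cite{L2}, and diffusions are left open in~\cite{L}. Recent work on the related problem of optimal Markovian couplings concerns Lévy processes~\cite{KL,LO}.

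This paper answers both questions for all Markov processes with càdlàg paths. After some preliminaries in Section~\ref{sec:relations}, Section~\ref{sec:kernels} removes the continuity assumption in discrete time. Section~\ref{sec:markov} contains the main result, Theorem~\ref{thm:main}. Its proof applies Krylov's method of Markov selection~\cite{Krylov}, \cite[Chapter 12]{SV} to co-adapted couplings. The principal difficulty is that, without the strong Markov property, co-adaptedness has to be controlled at uncountably many times and along all paths. We overcome it by encoding the exceptional times in a single projection operator. Section~\ref{sec:applications} gives criteria in terms of generators, including one for diffusions, and Section~\ref{sec:conclusion} lists what remains open.

\section{Stochastic relations}\label{sec:relations}

\subsection{Definitions}

All spaces are Polish, measurable means Borel, and sets of probability measures carry the weak topology. We write $S=S_1\times S_2$ and $x=(x_1,x_2)$. The integral of $f$ is denoted by $\mu[f]$, and $f_1\otimes f_2$ and $f_1\oplus f_2$ stand for $f_1(x_1)f_2(x_2)$ and $f_1(x_1)+f_2(x_2)$. The set of couplings of $\mu_1$ and $\mu_2$ is denoted by $K(\mu_1,\mu_2)$.

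A \emph{relation} is any subset $R\subset S$. We write $(\mu_1,\mu_2)\in R_\st$ if some member of $K(\mu_1,\mu_2)$ is concentrated on a measurable subset of $R$. Thus the maximality statements below apply even to nonmeasurable subrelations.

Borrowing a term from descriptive set theory, we call $R$ \emph{potentially closed} if its complement is a countable union of measurable rectangles. Closed relations are potentially closed. The class is stable under countable intersections and under preimages by measurable maps of the form $x\mapsto(\phi_1(x_1),\phi_2(x_2))$.

\subsection{Compactness and selection}

The following two facts are standard. The first is the mechanism behind the compactness of sets of causal couplings; compare~\cite{Lassalle}.

\begin{lemma}\label{lem:compact}
The set $K(\mu_1,\mu_2)$ is compact. On this set:
\begin{enumerate}[(i)]
\item $\lambda\mapsto\lambda[f_1\otimes f_2]$ is continuous for all $f_i\in L^2(\mu_i)$.
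\item $\lambda\mapsto\lambda(R)$ is upper semicontinuous for all potentially closed $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compactness follows from Prohorov's theorem \cite[Lemma 3.5]{L}. Claim (i) is clear for bounded continuous $f_i$. These are dense in $L^2(\mu_i)$, and by the Cauchy--Schwarz inequality the approximation is uniform in $\lambda$. Claim (ii) follows because $S\setminus R$ is an increasing union of finite disjoint unions of rectangles.
\end{proof}

A \emph{compact family} is a map $y\mapsto\cK(y)$ from a Polish space to the compact, possibly empty, subsets of another, whose graph is measurable. A \emph{selector} is a measurable map $\kappa$ with $\kappa(y)\in\cK(y)$ whenever $\cK(y)\ne\emptyset$.

\begin{lemma}\label{lem:select}
Every compact family $\cK$ has a selector. If $g\ge0$ is measurable on its graph and lower semicontinuous (l.s.c.) on each $\cK(y)$, then $v(y)=\inf_{\cK(y)}g$ is measurable, and the sets of minimizers form a compact family.
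\end{lemma}
\begin{proof}
By the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kechris}, a measurable set with compact sections has a measurable projection and contains the graph of a measurable map defined on that projection. Apply this to the graph of $\cK$ and to its subsets $\{g\le r\}$, whose projections are $\{v\le r\}$.
\end{proof}

\section{Preservation by probability kernels}\label{sec:kernels}

Probability kernels $P_1$ on $S_1$ and $P_2$ on $S_2$ stochastically preserve $R$ if $M(R)=R$, where
\[
 M(R)=\{x\in R: (P_1(x_1,\cdot),P_2(x_2,\cdot))\in R_\st\}.
\]
The output of the subrelation algorithm of~\cite{L} is $R^*=\bigcap_{n\ge0}M^n(R)$.

\begin{theorem}\label{thm:discrete}
Let $P_1$ and $P_2$ be arbitrary probability kernels, and let $R$ be potentially closed. Then $R^*$ is potentially closed, is stochastically preserved, and contains every stochastically preserved subrelation of $R$.
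\end{theorem}

The proof follows that of \cite[Theorem 3.8]{L}, with the next lemma in place of continuity.

\begin{lemma}\label{lem:M}
\begin{enumerate}[(i)]
\item If $R_1\supset R_2\supset\cdots$ are potentially closed, then $(\bigcap_nR_n)_\st=\bigcap_n(R_n)_\st$.
\item If $R$ is potentially closed, then so is $M(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The sets $\{\lambda\in K(\mu_1,\mu_2):\lambda(R_n)=1\}$ are compact and decreasing. If none is empty, they have a common point.

(ii) Write $R=\bigcap_n R_n$, where $R_n$ is the complement of the first $n$ rectangles. By (i), it suffices to treat $\{x:(P_1(x_1,\cdot),P_2(x_2,\cdot))\in(R_n)_\st\}$. There are finite measurable partitions $(A_j)$ of $S_1$ and $(B_k)$ of $S_2$ such that $R_n$ is a union of cells $A_j\times B_k$. Now $(\mu_1,\mu_2)\in(R_n)_\st$ if and only if some nonnegative matrix supported on these cells has row sums $\mu_1(A_j)$ and column sums $\mu_2(B_k)$. This is a closed condition on the pair of vectors $(\mu_1(A_j))_j$ and $(\mu_2(B_k))_k$. The set in question is therefore the preimage of a closed relation under a pair of measurable maps.
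\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
All $M^n(R)$, and hence $R^*$, are potentially closed. For $x\in R^*$ the pair $(P_1(x_1,\cdot),P_2(x_2,\cdot))$ lies in every $(M^n(R))_\st$, so it lies in $R^*_\st$. If $R'\subset R$ is preserved, then $R'=M^n(R')\subset M^n(R)$ for all $n$.
\end{proof}

\begin{example}[The limit need not be closed]
Let $S_1=[0,2]$ and let $S_2$ be a point. Let $P_1$ move $y\in(0,1]$ to $y/2$ and all other points to $2$. For $R=[0,1]\times S_2$ we get $R^*=(0,1]\times S_2$, although no nonempty closed subrelation is preserved.
\end{example}

\begin{example}[Measurable relations]\label{ex:trees}
Theorem~\ref{thm:discrete} fails for $F_\sigma$ relations, even for continuous kernels on compact spaces. Let $G$ be the compact group of all sets of finite sequences of natural numbers, with symmetric difference as addition and Haar measure $m$. Let $E\subset G^2$ consist of the pairs $(T,T')$ where $T$ is a tree and $T'$ is the subtree rooted at a child of the root of $T$. This is an $F_\sigma$ set. Take $S_1=S_2=G^2$ and $P_i((a,b),\cdot)=\delta_b\otimes m$, and put $[E']=\{x:x_1+x_2\in E'\}$ for $E'\subset G^2$.

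The measures $P_1((a_1,b_1),\cdot)$ and $P_2((a_2,b_2),\cdot)$ are related by $[E']_\st$ exactly when $(b_1+b_2,e)\in E'$ for some $e$, since a Haar variable $U$ can be coupled with $U+e$. Iterate $M$ transfinitely from $R=[E]$, taking intersections at limit ordinals. Stage $\xi$ then corresponds to the pairs $(T,T')\in E$ in which $T'$ has rank at least $\xi$. Trees of every countable rank exist, so the iteration stops at no countable ordinal.

Every preserved subrelation lies in $[E_\infty]$, where $E_\infty\subset E$ consists of the pairs in which $T'$ has an infinite branch. Following a branch shows that each point of $[E_\infty]$ lies in a preserved relation $[E']$ with $E'\subset E$ countable. A maximal measurable preserved subrelation would thus equal $[E_\infty]$. But this set is not measurable, because the set of trees with an infinite branch is not \cite[Theorem 27.1]{Kechris}.
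\end{example}

\section{Markov processes}\label{sec:markov}

\subsection{Subrelation algorithm and Markovian couplings}

Let $\Omega_i$ be the Skorohod space of càdlàg paths in $S_i$, and let $\Omega=\Omega_1\times\Omega_2$. On each of these spaces, $\theta_t$ is the shift and $\cF_t$ is the raw natural filtration. The path $\omega*_t\omega'$ equals $\omega(s)$ for $s<t$ and $\omega'(s-t)$ for $s\ge t$. The set of nonnegative dyadic rationals is denoted by $\D$.

A \emph{Markov process} $X_i$ is a probability kernel $y\mapsto\PP^i_y$ from $S_i$ to $\Omega_i$ such that, under $\PP^i_y$, we have $\omega(0)=y$, and for each $t$ the conditional law of $\theta_t$ given $\cF_t$ is $\PP^i_{\omega(t)}$. It is \emph{strong Markov} if the same holds with $\tau$ and $\cF_{\tau+}$ for all finite stopping times $\tau$ of $(\cF_{t+})$.

Put $K(x)=K(\PP^1_{x_1},\PP^2_{x_2})$. A \emph{Markovian coupling} is a Markov process $(\PP_x)$ on $S$ with $\PP_x\in K(x)$ for all $x$. Let $\Omega_R=\{\omega:\omega(t)\in R\text{ for all }t\}$. We call $R$ \emph{invariant} if $\PP_x(\Omega_R)=1$ for all $x\in R$. For closed $R$, membership in $\Omega_R$ can be tested on any dense set of times.

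Define $R^{(0)}=R$,
\[
 R^{(n+1)}=\big\{x\in R^{(n)}:(P^1_t(x_1,\cdot),P^2_t(x_2,\cdot))\in R^{(n)}_\st\text{ for all }t\ge0\big\},
\]
and $R^*=\bigcap_nR^{(n)}$. Let $R^*_h$ be the output of the algorithm of Section~\ref{sec:kernels} for the kernels $P^1_h$ and $P^2_h$.

\begin{theorem}\label{thm:main}
Let $X_1$ and $X_2$ be Markov processes, and let $R$ be a closed relation.
\begin{enumerate}[(i)]
\item $R^*$ is measurable, is stochastically preserved, and contains every stochastically preserved subrelation of $R$.
\item There is a Markovian coupling such that $\PP_x(\Omega_R)=1$ and $\PP_x(\omega(t)\in R^*)=1$ for all $x\in R^*$ and $t\ge0$.
\item If $X_1$ and $X_2$ are strong Markov, then the coupling can be chosen strong Markov with $R^*$ invariant, and $R^*=\bigcap_{k\ge0}R^*_{2^{-k}}$.
\end{enumerate}
\end{theorem}

If $R$ itself is preserved, then $R^*=R$. Hence \eqref{eq:preserve} and \eqref{eq:invariant} are equivalent in full generality.

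\begin{theorem}\label{thm:coupling}
Two Markov processes stochastically preserve a closed relation if and only if it is invariant for some Markovian coupling.
\end{theorem}

The proof of Theorem~\ref{thm:main} occupies the next four subsections. We introduce a compact class $\cC(x)$ of couplings, show that it is stable under conditioning and concatenation, find a member that stays in $R$, and then select a Markov process from it.

\subsection{Co-adapted couplings}

For $\lambda\in K(x)$, let $\lambda^t_\omega$ be a regular conditional law of $\theta_t$ given $\cF_t$. We say that $\lambda$ is \emph{co-adapted at $t$} if $\lambda^t_\omega\in K(\omega(t))$ almost surely. This always holds at $t=0$. Let $\cA(x)$ be the set of couplings that are co-adapted at every time; these are also called immersion couplings~\cite{Kendall}.

Consider one of the two processes and drop its index. The formula
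\[
 E_tF(\omega)=\int F(\omega*_t\omega')\,\PP_{\omega(t)}(d\omega')
\]
is jointly measurable in $(t,\omega)$ for bounded measurable $F$. It gives the conditional expectation with respect to $\cF_t$ in every space $L^2(\PP_y)$, whose norm we denote by $\|\cdot\|_y$. The increasing projections $E_t$ have strong one-sided limits $E_{t\pm}$, where $E_{0-}=E_0$. The projections $E_{t+}-E_t$ are mutually orthogonal, so for fixed $y$ only countably many are nonzero. Define the projections
\[
 \Pi_L=\sum_{t\in L}(E_{t+}-E_t),\qquad \Pi=\Pi_{[0,\infty)} .
\]
The operator $\Pi$ collects the information that arrives immediately after a deterministic time. It vanishes for strong Markov processes.

Let $O$ be an operator given by the same formula on $L^2(\PP^1_{x_1})$ and $L^2(\PP^2_{x_2})$. We say that $\lambda\in K(x)$ \emph{commutes with} $O$ if $\lambda[OF\otimes G]=\lambda[F\otimes OG]$ for all $F$ and $G$. This property passes to linear combinations, to strong limits, and to products of mutually commuting operators.

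\begin{lemma}\label{lem:commute}
Let $\lambda\in K(x)$.
\begin{enumerate}[(i)]
\item $\lambda$ is co-adapted at $t$ if and only if it commutes with $E_t$.
\item $\lambda\in\cA(x)$ if and only if it commutes with $\Pi$ and with $E_q$ for all $q\in\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Co-adaptedness at $t$ means that the conditional expectations of $F\otimes1$ and $1\otimes G$ given $\cF_t$ are $E_tF\otimes1$ and $1\otimes E_tG$. In that case both $\lambda[E_tF\otimes G]$ and $\lambda[F\otimes E_tG]$ equal $\lambda[E_tF\otimes E_tG]$. Conversely, suppose that $\lambda$ commutes with $E_t$, and let $H_1,H_2$ be bounded and $\cF_t$-measurable. Then
\[
 \lambda[H_1F\otimes H_2]=\lambda[H_1F\otimes E_tH_2]=\lambda[H_1E_tF\otimes H_2],
\]
which identifies the conditional expectation of $F\otimes 1$. The other one is symmetric.

(ii) Necessity follows by taking strong limits. For sufficiency, note that $E_{t\pm}$ are strong limits of operators $E_q$ with $q\in\D$, and that $E_t=E_{t+}-\Pi(E_{t+}-E_{t-})$.
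\end{proof}

\begin{lemma}\label{lem:version}
There are sets $L_k(y)$ of at most $k$ times with the following property. For every bounded measurable $F$, the function $y\mapsto\|(\Pi-\Pi_{L_k(y)})F\|_y$ is measurable and tends to zero pointwise as $k\to\infty$. Moreover, there is a measurable $\tilde F$ that equals $\Pi F$ almost surely under every $\PP_y$.
\end{lemma}
\begin{proof}
Let $(Z_j)$ enumerate a countable generating algebra of the path space. The function $g(y,t)=\sum_j2^{-j}\|E_t1_{Z_j}\|_y^2$ is measurable and increasing in $t$, and $g(y,t+)>g(y,t)$ exactly when $E_{t+}\neq E_t$ in $L^2(\PP_y)$. Every such $t$ is therefore among the times $t_r(y)=\inf\{t:g(y,t)>r\}$, $r\in\Q$, where $\inf\emptyset=0$. These times are measurable in $y$. Let $L_k(y)$ consist of those given by the first $k$ rationals in a fixed enumeration.

By backward martingale convergence, $\limsup_nE_{t+1/n}F$ is a version of $E_{t+}F$. Hence $\Pi_{L_k(y)}F$ has a version that is jointly measurable in $(y,\omega)$. It converges to $\Pi F$ in $L^2(\PP_y)$, and the first claim follows. Let $k_m(y)$ be the least $k$ for which the error is at most $2^{-m}$. Along this subsequence the convergence is $\PP_y$-almost sure. Take the limit where it exists, zero elsewhere, and substitute $y=\omega(0)$.
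\end{proof}

Fix countable generating algebras of $\Omega_1$ and $\Omega_2$, and let $(F_j,G_j)_{j\ge1}$ enumerate all pairs of their indicators. Put
\[
 \Phi_j=\tilde F_j\otimes G_j-F_j\otimes\tilde G_j .
\]
Let $(\Psi_j)_{j\ge1}$ enumerate the functions $F(\omega_i)-\PP^i_{\omega_i(0)}[F]$, where $i=1,2$ and $F$ is one of these indicators on $\Omega_i$. For $\lambda\in K(x)$ define $N_t(\lambda,\Phi)=\int|\lambda^t_\omega[\Phi]|\,\lambda(d\omega)$ and
\[
 a_t(\lambda)=\sum_j2^{-j}N_t(\lambda,\Psi_j),\qquad b_t(\lambda)=\sum_j2^{-j}N_t(\lambda,\Phi_j).
\]
By the Markov property, $\tilde F_j\circ\theta_t$ and $\tilde G_j\circ\theta_t$ have $L^2$ norm at most one, so $b_t\le2$. Observe that $a_t(\lambda)=0$ exactly when $\lambda$ is co-adapted at $t$, and that $b_0(\lambda)=0$ exactly when $\lambda$ commutes with $\Pi$.

\begin{lemma}\label{lem:defect}
\begin{enumerate}[(i)]
\item $a_t$ and $b_t$ are measurable on the graph of the compact family $K$, and l.s.c.\ on each $K(x)$.
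\item If $a_t(\lambda)=0$, then $a_{t+s}(\lambda)=\int a_s(\lambda^t_\omega)\,\lambda(d\omega)$ and $b_{t+s}(\lambda)=\int b_s(\lambda^t_\omega)\,\lambda(d\omega)$.
\item There are uniformly bounded measurable functions $e_{i,k}$ on $S_i$, tending to zero pointwise as $k\to\infty$, and sets $I(x,k)\subset(0,\infty)$ of at most $4k$ times, such that
\[
 b_0(\lambda)\le e_{1,k}(x_1)+e_{2,k}(x_2)
\]
for every $\lambda\in K(x)$ that is co-adapted at the times in $I(x,k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $N_t(\lambda,\Phi)=\sup_H\lambda[H\cdot\Phi\circ\theta_t]$ over all $\cF_t$-measurable $H$ with $|H|\le1$. The supremum may be restricted to the $\pm1$-valued functions of a fixed countable algebra that generates $\cF_t$ and consists of finite unions of rectangles. For $\Phi=\Phi_j$ or $\Psi_j$, the integrand is then a finite sum of products as in Lemma~\ref{lem:compact}(i). This proves (i).

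For (ii) we show that $N_{t+s}(\lambda,\Phi)=\int N_s(\lambda^t_\omega,\Phi)\,\lambda(d\omega)$. The inequality $\le$ holds because $\omega'\mapsto H(\omega*_t\omega')$ is $\cF_s$-measurable when $H$ is $\cF_{t+s}$-measurable. For the reverse inequality, let $H_\omega$ be the first function in the countable class for $\cF_s$ that is $\epsilon$-optimal for $\lambda^t_\omega$, and test with $H(\omega)=H_\omega(\theta_t\omega)$.

For (iii), set $e_{1,k}(y)=1/k+\sum_j2^{-j}\|(\Pi-\Pi_{L_k(y)})F_j\|_y$, and define $e_{2,k}$ in the same way from the $G_j$. Let $L=L_k(x_1)\cup L_k(x_2)$ and $O=\sum_{t\in L}(E_{t+\delta}-E_t)$. The norm of $O$ is at most $2k$, and $O\to\Pi_L$ strongly as $\delta\downarrow0$. Enlarging $L$ can only decrease $\|(\Pi-\Pi_L)F\|$. Hence for small $\delta>0$,
\[
 \sum_j2^{-j}\|(\Pi-O)F_j\|_{x_1}\le e_{1,k}(x_1),\qquad
 \sum_j2^{-j}\|(\Pi-O)G_j\|_{x_2}\le e_{2,k}(x_2).
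\]
Let $I(x,k)=(L\cup(L+\delta))\setminus\{0\}$. A coupling that is co-adapted at these times commutes with $O$, so
\[
 \lambda[\Phi_j]=\lambda[(\Pi-O)F_j\otimes G_j]-\lambda[F_j\otimes(\Pi-O)G_j].
\]
The claim follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Conditioning and concatenation}

Define
\[
 \cC(x)=\{\lambda\in K(x):a_t(\lambda)=b_t(\lambda)=0\text{ for all }t\ge0\}.
\]
For strong Markov processes $b_t=0$, so that $\cC=\cA$. In general the conditions $b_t=0$ make $\cC$ stable under conditioning.

\begin{lemma}\label{lem:dyadic}
If $\lambda\in K(x)$ and $a_q(\lambda)=b_q(\lambda)=0$ for all $q\in\D$, then $\lambda\in\cC(x)$.
\end{lemma}
\begin{proof}
We first note the following, for any $\nu\in K(y)$ and $s\ge0$:
\begin{equation}\label{eq:star}
 b_s(\nu)=0\ \text{ and }\ a_{s+r}(\nu)=0\ \text{ for all }r\in\D
 \implies a_u(\nu)=0\ \text{ for all }u\ge s .
\end{equation}
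Indeed, Lemmas~\ref{lem:defect}(ii) and~\ref{lem:commute} give $\nu^s_\omega\in\cA(\omega(s))$ almost surely, and Lemma~\ref{lem:defect}(ii) then gives the conclusion.

Taking $\nu=\lambda$ and $s=0$ shows that $\lambda\in\cA(x)$. Fix $t$. By Lemma~\ref{lem:defect}(ii), almost every $\lambda^t_\omega$ satisfies the hypothesis of \eqref{eq:star} with $s=q-t$ for all dyadic $q>t$. It is therefore co-adapted at all times. Hence $b_0(\lambda^t_\omega)=0$ almost surely, and $b_t(\lambda)=0$.
\end{proof}

We treat two cases together. In the \emph{general case}, an admissible time is a constant $\tau$, and $\cG_\tau=\cF_\tau$. In the \emph{strong case}, where both processes are strong Markov, it is any finite stopping time of $(\cF_{t+})$ on $\Omega$, and $\cG_\tau=\cF_{\tau+}$. Let $\lambda^{[\tau]}_\omega$ be a regular conditional law of $\theta_\tau$ given $\cG_\tau$. For a selector $\kappa$ of $K$, let $\lambda*_\tau\kappa$ be the law of $\omega*_{\tau(\omega)}\omega'$ under $\lambda(d\omega)\,\kappa(\omega(\tau))(d\omega')$.

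A compact family of nonempty sets $\cK(x)\subset K(x)$ is \emph{stable} if for all $\lambda\in\cK(x)$ and all admissible $\tau$:
\begin{itemize}
\item[(S1)] $\lambda^{[\tau]}_\omega\in\cK(\omega(\tau))$ almost surely;
\item[(S2)] $\lambda*_\tau\kappa\in\cK(x)$ for every selector $\kappa$ of $\cK$.
\end{itemize}

\begin{lemma}\label{lem:stable}
The family $\cC$ is stable.
\end{lemma}
\begin{proof}
It is a compact family by Lemmas~\ref{lem:defect}(i) and~\ref{lem:dyadic}, and $\cC(x)$ contains the independent coupling. We claim that for $\lambda\in\cA(x)$ and admissible $\tau$,
\begin{equation}\label{eq:stopping}
 \lambda^{[\tau]}_\omega\in K(\omega(\tau))\quad\text{almost surely}.
\end{equation}
In the general case this is the definition of $\cA(x)$. In the strong case, let $F(\omega_i)=\prod_kf_k(\omega_i(t_k))$ be a finite product with $f_k$ bounded and continuous. By the strong Markov property, $t\mapsto\PP^i_{\omega_i(t)}[F]$ is the optional projection under $\PP^i_{x_i}$ of the bounded right-continuous process $F\circ\theta_t$. Such a projection is almost surely right-continuous \cite[VI.47]{DM}. Let $\tau_n=2^{-n}(\lfloor2^n\tau\rfloor+1)$. For $A\in\cF_{\tau+}$ we have $A\cap\{\tau_n=q\}\in\cF_q$, so co-adaptedness gives
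\[
 \lambda[1_AF(\theta_{\tau_n}\omega_i)]=\lambda\big[1_A\PP^i_{\omega_i(\tau_n)}[F]\big].
\]
Letting $n\to\infty$ proves \eqref{eq:stopping}, since countably many such $F$ determine a law.

In the general case, (S1) follows from Lemmas~\ref{lem:defect}(ii) and~\ref{lem:dyadic}. In the strong case, \eqref{eq:stopping} at the times $\tau+q$ gives $a_q(\lambda^{[\tau]}_\omega)=0$ almost surely for all $q\in\D$, because $\cF_{(\tau+q)+}$ contains $\cF_{\tau+}$ and $\theta_\tau^{-1}\cF_q$. Lemma~\ref{lem:dyadic} again yields (S1).

For (S2), we first show that $\nu=\lambda*_\tau\kappa\in\cA(x)$ whenever $\lambda\in\cA(x)$ and $\kappa$ is a selector of $\cC$. Let $Y=\omega*_\tau\omega'$. By \eqref{eq:stopping}, the triple $(\tau,\omega(\cdot\wedge\tau),Y_i)$ has the same law as $(\tau,\omega(\cdot\wedge\tau),\omega_i)$ under $\lambda$. In particular $\nu\in K(x)$. Fix $t$ and $j$, let $H$ be bounded and $\cF_t$-measurable, and consider $Z=H(Y)\Psi_j(\theta_tY)$.
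\begin{itemize}
\item On $\{\tau>t\}$, the variable $Z$ is a function of one such triple. Its integral over this event equals $\lambda[1_{\{\tau>t\}}H\cdot\Psi_j\circ\theta_t]$, which vanishes by \eqref{eq:stopping} because $\{\tau>t\}\in\cG_t$.
\item On $\{\tau\le t\}$, fix $\omega$. The integral of $Z$ over $\omega'$ vanishes because $\kappa(\omega(\tau))$ is co-adapted at the constant time $t-\tau(\omega)$.
\end{itemize}
Thus $a_t(\nu)=0$ for all $t$, which settles the strong case.

In the general case, let $\lambda\in\cC(x)$. For $s\ge\tau$, Lemma~\ref{lem:defect}(ii) gives $b_s(\nu)=0$. For $s<\tau$, we have $\nu^s_\omega=\lambda^s_\omega*_{\tau-s}\kappa$ almost surely. This measure lies in $\cA(\omega(s))$ by (S1) and the previous paragraph. Hence $b_0(\nu^s_\omega)=0$ almost surely, and again $b_s(\nu)=0$.
\end{proof}

\subsection{Couplings that stay in a relation}

For finite sets $I\subset(0,\infty)$ and $J\subset[0,\infty)$, define
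\begin{align*}
 \cK_I(x)&=\{\lambda\in K(x):a_t(\lambda)=0\text{ and }\lambda(\omega(t)\in R)=1\text{ for all }t\in I\},\\
 u_{I,J}(x)&=\inf\Big\{\sum_{q\in J}b_q(\lambda):\lambda\in\cK_I(x)\Big\},
\end{align*}
where $\inf\emptyset=\infty$. The set $\{\omega(t)\in R\}$ is a potentially closed relation between $\Omega_1$ and $\Omega_2$. Hence $\cK_I$ is a compact family, $u_{I,J}$ is measurable, and a selector attains the infimum wherever it is finite. Write $I_h=\{t-h:t\in I,\ t>h\}$.

\begin{lemma}\label{lem:step}
Let $h>0$ satisfy $h\le t$ for all $t\in I\cup J$. If $\pi$ couples $P^1_h(x_1,\cdot)$ and $P^2_h(x_2,\cdot)$, and $\pi(R)=1$, then $u_{I,J}(x)\le\pi[u_{I_h,J-h}]$.
\end{lemma}
\begin{proof}
Assume that the right side is finite. Let $\kappa$ be a minimizing selector for $u_{I_h,J-h}$, extended by the independent coupling where this function is infinite. Define
\[
 \gamma=\int\PP^1_{x_1}(\,\cdot\mid\omega_1(h)=y_1)\otimes\PP^2_{x_2}(\,\cdot\mid\omega_2(h)=y_2)\,\pi(dy)
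\]
and $\nu=\gamma*_h\kappa$. The Markov property of the two processes gives $\nu\in K(x)$. Under $\nu$ the state $\omega(h)$ has law $\pi$, and $\nu^h_\omega=\kappa(\omega(h))$. By Lemma~\ref{lem:defect}(ii), $\nu\in\cK_I(x)$ and $\sum_{q\in J}b_q(\nu)=\pi[u_{I_h,J-h}]$.
\end{proof}

Each application of Lemma~\ref{lem:step} uses up one round of the algorithm. The number of rounds needed to make $b_q$ small depends on the state. The next lemma controls the error by a sum of functions of the separate components, whose expectation is the same under every coupling.

\begin{lemma}\label{lem:induction}
For every finite $J$ there are integers $n_k$ and uniformly bounded measurable functions $f_{i,k}\ge0$ on $S_i$, tending to zero pointwise as $k\to\infty$, such that
\[
 u_{I,J}\le f_{1,k}\oplus f_{2,k}\quad\text{on }R^{(n_k+|I|)}
\]
for all $k\ge1$ and all finite $I$.
\end{lemma}
\begin{proof}
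For $J=\emptyset$, take $n_k=0$ and $f_{i,k}=0$. The claim follows by induction on $|I|$ from Lemma~\ref{lem:step} with $h=\min I$. We proceed by induction on $|J|$, treating the sets that contain $0$ first.

Suppose that $0\in J$, and let $n_k$ and $f_{i,k}$ belong to $J\setminus\{0\}$. For $x\in R^{(n_k+4k+|I|)}$, Lemma~\ref{lem:defect}(iii) gives
\begin{align*}
 u_{I,J}(x)&\le u_{I\cup I(x,k),\,J\setminus\{0\}}(x)+e_{1,k}(x_1)+e_{2,k}(x_2)\\
 &\le(f_{1,k}+e_{1,k})(x_1)+(f_{2,k}+e_{2,k})(x_2).
\end{align*}
So $n_k+4k$ and $f_{i,k}+e_{i,k}$ serve for $J$.

Suppose next that $q=\min J>0$. Let $n_k$ and $f_{i,k}$ belong to $J'=J-q$, which contains $0$. We show by induction on $|I|$ that, for all $r>0$,
\[
 u_{I,J'+r}\le P^1_rf_{1,k}\oplus P^2_rf_{2,k}\quad\text{on }R^{(n_k+1+|I|)} .
\]
Let $h=\min(I\cup\{r\})$, and apply Lemma~\ref{lem:step} with a coupling $\pi$ concentrated on $R^{(n_k+|I|)}$. If $h=r$, use the bound for $J'$ and $|I_h|\le|I|$. If $h<r$, then $|I_h|=|I|-1$; use the induction hypothesis for $r-h$ and the semigroup property. Taking $r=q$, we see that $n_k+1$ and $P^i_qf_{i,k}$ serve for $J$, by dominated convergence.
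\end{proof}

\begin{lemma}\label{lem:existence}
If $x\in R^*$, then $\lambda(\Omega_R)=1$ for some $\lambda\in\cC(x)$. In the strong case the same holds for all $x\in\bigcap_kR^*_{2^{-k}}$.
\end{lemma}
\begin{proof}
Let $x\in R^*$. By Lemma~\ref{lem:induction}, $u_{I,J}(x)=0$ for all $I$ and $J$. The compact sets $\{\lambda\in\cK_I(x):b_q(\lambda)=0\text{ for all }q\in J\}$, with $I,J\subset\D$, thus have the finite intersection property. A common point lies in $\cC(x)$ by Lemma~\ref{lem:dyadic}, and it is concentrated on $\Omega_R$.

In the strong case $b_q=0$, so it suffices that $\cK_I(x)\ne\emptyset$ for $I=\{h,2h,\dots,mh\}$ with $h=2^{-k}$. This holds on $R^*_h$, by Theorem~\ref{thm:discrete}, Lemma~\ref{lem:step}, and induction on $m$.
\end{proof}

\subsection{Markov selection}

The argument below is Krylov's~\cite{Krylov}; we include it because the present setting has no continuity in the initial state. For $\alpha>0$ and bounded measurable $c$ on $S$, put $W_{\alpha,c}(\omega)=\int_0^\infty e^{-\alpha t}c(\omega(t))\,dt$.

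\begin{lemma}\label{lem:krylov}
Let $c\ge0$ be bounded and l.s.c. There is a Markovian coupling, strong Markov in the strong case, such that $\PP_x$ minimizes $\lambda[W_{1,c}]$ over $\cC(x)$ for every $x$.
\end{lemma}
\begin{proof}
Let $W=W_{\alpha,f}$, where $f\ge0$ is bounded and l.s.c. Since
\[
 \lambda[W]=\int_0^\infty\!\!\int_0^\infty e^{-\alpha t}\lambda\big(f(\omega(t))>r\big)\,dr\,dt,
\]
Lemma~\ref{lem:compact}(ii) and Fatou's lemma show that $\lambda[W]$ is l.s.c.\ on each $K(x)$. Let $\cK$ be stable, let $v(x)$ be the minimum of $\lambda[W]$ over $\cK(x)$, and let $\cK'(x)$ be the set of minimizers. By Lemma~\ref{lem:select}, $\cK'$ is a compact family with nonempty values.

Take $\lambda\in\cK'(x)$, a selector $\kappa$ of $\cK'$, and an admissible $\tau$. Write $W^\tau=\int_0^\tau e^{-\alpha t}f(\omega(t))\,dt$. By (S2) and (S1) for $\cK$,
\begin{align*}
 v(x)\le(\lambda*_\tau\kappa)[W]&=\lambda\big[W^\tau+e^{-\alpha\tau}v(\omega(\tau))\big]\\
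 &\le\lambda\big[W^\tau+e^{-\alpha\tau}\lambda^{[\tau]}_\omega[W]\big]=\lambda[W]=v(x).
\end{align*}
Both inequalities are equalities, and they give (S2) and (S1) for $\cK'$. So $\cK'$ is stable.

Starting from $\cC$, minimize first $W_{1,c}$. Then minimize in turn all $W_{\alpha,f}$, where $\alpha$ is a positive integer and $f$ belongs to a countable measure-determining set of continuous functions $S\to[0,1]$. The intersection $\cK_\infty$ of the resulting decreasing stable families is stable. Let $(\PP_x)$ be a selector of $\cK_\infty$.

For $\lambda\in\cK_\infty(x)$, the bounded right-continuous functions $t\mapsto\lambda[f(\omega(t))]$ and $t\mapsto\PP_x[f(\omega(t))]$ have the same Laplace transform at all positive integers, so they coincide. Thus $\lambda$ and $\PP_x$ have the same one-dimensional distributions. By (S1), the law of $\omega(t+s)$ given $\cG_t$ under $\lambda$ is then $\PP_{\omega(t)}(\omega(s)\in\cdot)$. This determines all finite-dimensional distributions of $\lambda$, so $\cK_\infty(x)=\{\PP_x\}$. Now (S1) is the Markov property, or in the strong case the strong Markov property.
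\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:krylov} with $c=1_{S\setminus R}$. A coupling has zero cost exactly when it is concentrated on $\Omega_R$. Let
\[
 V=\{x:\PP_x(\Omega_R)=1\}.
\]
This is a measurable subset of $R$, and $R^*\subset V$ by Lemma~\ref{lem:existence}. For $x\in V$ and admissible $\tau$,
\[
 1=\PP_x(\theta_\tau^{-1}\Omega_R)=\PP_x\big[\PP_{\omega(\tau)}(\Omega_R)\big],
\]
so $\omega(\tau)\in V$ almost surely. In particular $V$ is stochastically preserved. By induction, every preserved subrelation of $R$ lies in every $R^{(n)}$. Hence $V=R^*$, which proves (i) and (ii).

In the strong case, the optional set $\{(t,\omega):\omega(t)\notin V\}$ almost surely misses the graph of each stopping time under $\PP_x$, $x\in V$. It is therefore evanescent, by the optional section theorem \cite[IV.84]{DM}, and $R^*$ is invariant. Finally, Theorem~\ref{thm:discrete} gives $R^*\subset R^*_h$ for every $h$, and Lemma~\ref{lem:existence} gives $\bigcap_kR^*_{2^{-k}}\subset V$.
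\end{proof}

\subsection{Sharpness}

\begin{example}[Closedness is needed]
Let $X_1$ and $X_2$ be Brownian motions on $\R$ with drifts $0$ and $1$, and let $R=\{x:x_2-x_1\in\Q\}$. Any two bounded densities $p_1$ and $p_2$ can be coupled on $R$. To see this, run through the rationals $r$, each time matching and removing the mass $\min(p_1(y),p_2(y+r))$. For the remaining densities, the continuous function $r\mapsto\int p_1(y)p_2(y+r)\,dy$ vanishes on $\Q$, hence everywhere, so no mass remains. Thus $R$ is preserved.

Suppose that a Markovian coupling satisfies $\omega(t)\in R$ almost surely for each $t$, and let $Z=\omega_2-\omega_1$. Then $Z(t)-t$ is a continuous martingale with $d\langle Z\rangle\le4\,dt$, and $Z(t)\in\Q$ for almost all $t$. The occupation formula forces $\langle Z\rangle=0$. Hence $Z(t)=Z(0)+t$, a contradiction.
\end{example}

\begin{example}[Path regularity is needed]
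Let $B\subset[0,1]\times\R_+$ be a Borel set whose projection on $[0,1]$ is not Borel. Give $S_1=[0,1]\times\R_+$ a Polish topology with the same Borel sets in which $B$ is open \cite[Theorem 13.1]{Kechris}. Let $X_1$ be the measurable flow $(a,s)\mapsto(a,s+t)$, let $S_2$ be a point, and let $R=(S_1\setminus B)\times S_2$. Each forward orbit that avoids $B$ gives a measurable preserved subrelation, and every preserved subrelation is a union of such orbits. The union of all of them has a non-Borel section at $s=0$. So no maximal measurable preserved subrelation exists.
\end{example}

\begin{example}[There may be no Feller coupling]
Let $X_2$ on $\{-1,0,1\}$ jump from $0$ to each of $\pm1$ at rate $1/2$ and then stay there. Let $X_1$ on $[-1,1]\times\{-1,0,1\}$ do the same in its second coordinate, with the first one frozen. Both are Feller processes, and they preserve the closed relation
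\[
 R=\{((a,\epsilon),\eta):|\epsilon|=|\eta|,\ a\epsilon\eta\ge0\}.
\]
Under any coupling that stays in $R$ and starts at $((a,0),0)$ with $a\ne0$, the mean of $\epsilon\eta$ at time $t$ is $\operatorname{sgn}(a)(1-e^{-t})$. This has no continuous extension to $a=0$.
\end{example}

\section{Applications}\label{sec:applications}

\subsection{Jump processes}

Let $X_i$ have nonexplosive rate kernels $q_i(y)P_i(y,\cdot)$. Put $q=1+q_1\oplus q_2$ and
\[
 \hat P_i(x,\cdot)=\frac{q_i(x_i)}{q(x)}P_i(x_i,\cdot)+\Big(1-\frac{q_i(x_i)}{q(x)}\Big)\delta_{x_i},
\]
and define $\hat M(R)=\{x\in R:(\hat P_1(x,\cdot),\hat P_2(x,\cdot))\in R_\st\}$. By \cite[Theorem 4.10]{L}, a closed relation $R$ is preserved if and only if $\hat M(R)=R$. The next result removes the continuity assumption from \cite[Theorem 4.14]{L}.

\begin{theorem}
For any nonexplosive rate kernels and any closed $R$, we have $R^*=\bigcap_n\hat M^n(R)$.
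\end{theorem}
\begin{proof}
A potentially closed relation becomes closed after refining the two Polish topologies without changing the Borel sets \cite[13.1 and 13.3]{Kechris}. Piecewise constant paths remain càdlàg, so the criterion $\hat M(R)=R$ applies to such relations too. The proof of Lemma~\ref{lem:M}(ii) works for $\hat M$, because $\hat P_i(x,A)$ is a continuous function of $q_1(x_1)$, $q_2(x_2)$, $P_i(x_i,A)$, and $1_A(x_i)$. Hence $\hat R=\bigcap_n\hat M^n(R)$ is potentially closed and is the largest subrelation of $R$ fixed by $\hat M$. It is preserved, so $\hat R\subset R^*$. Jump processes are strong Markov, so $R^*$ is potentially closed by Theorems~\ref{thm:main}(iii) and~\ref{thm:discrete}. It is therefore fixed by $\hat M$, and $R^*\subset\hat R$.
\end{proof}

\subsection{Feller processes}

Let $X_i$ be conservative Feller processes on locally compact spaces, with generators $A_i$ on $C_0(S_i)$ and cores $D_i$. Preservation turns out to be a positive maximum principle on $R$, and the proof adapts the classical dissipativity argument \cite[Section 4.2]{EK}.

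\begin{theorem}\label{thm:feller}
For a closed relation $R$, the following are equivalent:
\begin{enumerate}[(i)]
\item $X_1$ and $X_2$ stochastically preserve $R$.
\item If $f_i\in D_i$ and $f_1\oplus f_2$ attains its maximum over $R$ at $x$, then $A_1f_1(x_1)+A_2f_2(x_2)\le0$.
\item $R$ is invariant for a strong Markov coupling.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Longleftrightarrow$ (iii) follows from Theorem~\ref{thm:main}.

(i) $\implies$ (ii). Differentiate $P^1_tf_1(x_1)+P^2_tf_2(x_2)\le f_1(x_1)+f_2(x_2)$ at $t=0$.

(ii) $\implies$ (i). Assume $R\neq\emptyset$. Let $f_i\in D_i$, and write $f=f_1\oplus f_2$, $Af=A_1f_1\oplus A_2f_2$, and $m=\sup_Rf$. Given $\epsilon>0$, choose $y\in R$ with $f(y)>m-\epsilon/4$. There are $w_i\in D_i$ with $|w_i|\le1$, $|A_iw_i|\le1$, and $w_i(y_i)>3/4$. Indeed, since $X_i$ is conservative, some $\chi\in C_0(S_i)$ with $0\le\chi\le0.9$ satisfies $(1-A_i)^{-1}\chi(y_i)>0.8$, and we approximate $(1-A_i)^{-1}\chi$ in the graph norm.

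The function $f+\epsilon(w_1\oplus w_2)$ exceeds $m+5\epsilon/4$ at $y$. It is smaller than this at all points of $R$ outside the compact set $\{w_1\ge1/4\}\times\{w_2\ge1/4\}$. So it attains its maximum over $R$ at some $x$. There $f(x)\ge m-\epsilon$, and $Af(x)\le2\epsilon$ by (ii). Letting $\epsilon\to0$ gives
\[
 \sup_Rf\le\sup_R(f-hAf)\quad\text{for all }h>0 .
\]
The space $(1-hA_i)D_i$ is dense in $C_0(S_i)$. Hence applying $(1-hA_i)^{-1}$ to functions $g_i\in C_0(S_i)$ does not increase $\sup_R(g_1\oplus g_2)$. The formula $P^i_t=\lim_n(1-tA_i/n)^{-n}$ \cite[Section 1.6]{EK} now yields
\[
 P^1_tg_1(x_1)+P^2_tg_2(x_2)\le\sup_R(g_1\oplus g_2),\qquad x\in R .
\]
Adding constants and approximating from below extends this to bounded continuous $g_i$. By Strassen's theorem \cite[Theorem 7]{Strassen}, these inequalities imply that $P^1_t(x_1,\cdot)$ and $P^2_t(x_2,\cdot)$ have a coupling concentrated on $R$.
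\end{proof}

\subsection{Diffusions}

Suppose in addition that $S_i=\R^{d_i}$ and that $C_c^\infty$ is a core on which
\[
 A_i=\beta_i\cdot\nabla+\tfrac12\operatorname{tr}(\sigma_i\sigma_i^{T}\nabla^2),
\]
with $\beta_i$ and $\sigma_i$ continuous. For $\phi\in C^2(S)$ define
\[
 \cL\phi=A_1\phi+A_2\phi-\big\|\sigma_1^{T}(\nabla_1\nabla_2\phi)\,\sigma_2\big\|_* .
\]
Here $A_i$ acts on $x_i$, the matrix $\nabla_1\nabla_2\phi$ consists of the mixed derivatives, and $\|\cdot\|_*$ is the sum of the singular values.

\begin{theorem}\label{thm:diffusion}
The diffusions stochastically preserve a closed relation $R$ if and only if $\cL\phi(x)\le0$ whenever $\phi\in C^2(S)$ and the restriction of $\phi$ to $R$ has a local maximum at $x$.
\end{theorem}
\begin{proof}
Taking $\phi=f_1\oplus f_2$ gives Theorem~\ref{thm:feller}(ii), so the condition is sufficient. Conversely, take a Markovian coupling for which $R$ is invariant. Each component solves its martingale problem in the joint filtration. Hence the coupling is a continuous semimartingale with drift $(\beta_1,\beta_2)$, and its covariation has a positive semidefinite density with diagonal blocks $\sigma_i\sigma_i^T$. The off-diagonal block then has the form $\sigma_1C\sigma_2^T$ with $\|C\|\le1$. By Itô's formula, $\phi(\omega(t))-\int_0^t\cL\phi(\omega(s))\,ds$ is a local submartingale.

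Suppose that $\cL\phi(x)>0$ at a local maximum. Choose a closed ball around $x$ on which $\cL\phi>0$ and on whose intersection with $R$ we have $\phi\le\phi(x)$. Let $\tau$ be the minimum of $1$ and the exit time from the ball. Then $\PP_x[\phi(\omega(\tau))]>\phi(x)$, which contradicts $\omega(\tau)\in R$.
\end{proof}

For the coordinatewise order, generator criteria are due to Herbst and Pitt~\cite{HP} and to Chen and Wang~\cite{CW}. The condition in Theorem~\ref{thm:diffusion} has the form of the viability conditions for controlled diffusions in~\cite{BJ}, the control being the correlation $C$. By Theorem~\ref{thm:main}, it also guarantees a strong Markov coupling that stays in $R$.

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{thm:discrete} and~\ref{thm:main} show that the subrelation algorithm converges without any continuity of the kernels. Theorem~\ref{thm:coupling} shows that Markovian couplings account for every stochastically preserved closed relation. The examples show that these statements fail for general measurable relations, that the first part of Theorem~\ref{thm:main} fails without regular paths, and that Feller couplings need not exist. Two points are left open for processes that are not strong Markov. We have shown that $R^*$ is measurable, but not that the intermediate relations $R^{(n)}$ are. Also, the coupling stays in $R$ along whole paths, but it has been shown to lie in $R^*$ only at each fixed time.

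\end{document}
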